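\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}[thrm]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\sym{\mathcal{S}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\title{No $\Delta$-lemma bound can refute Ryser's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ryser conjectured that latin squares of odd order always have transversals. This is the special case, for sharply transitive sets, of the conjecture of K\'ezdy and Snevily on the covering radius of sets of permutations. The standard way to show that a square has no transversal is the $\Delta$-lemma method: one gives the entries integer weights and uses linear inequalities to trap the weight of a transversal strictly between consecutive integers.

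We prove that this cannot be done for any square of any odd order. For every integer weighting of such a square there is a fractional transversal of integer weight, and a suitable integer can be read off from the row and column sums. The same holds for tristochastic arrays. We also show that a weighting can exclude $k$-plexes from some latin square of order $n$ if and only if $n$ is even and $k$ is odd. Ryser's conjecture itself is not proved.
\end{abstract}

\section{Introduction}\label{s:intro}

The \emph{Hamming distance} between two members of the symmetric group $\sym_n$ counts the points at which they differ. The \emph{covering radius} of $P\subseteq\sym_n$ is the greatest distance from a permutation to its nearest member of $P$. Write $f(n,s)$ for the least size of a set with covering radius at most $n-s$. The main problem about this function is due to K\'ezdy and Snevily (see \cite{CW05}).

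\begin{conj}\label{cj:KS}
We have $f(n,2)=n$ for even $n$, and $f(n,2)>n$ for odd $n$.
\end{conj}

Hendrey and Wanless \cite{HW20} proved that $f(n,2)>3n/4$, and that the odd half of Conjecture~\ref{cj:KS} implies the even half. That odd half contains an older problem. A \emph{latin square} of order $n$ is a set $L\subseteq R\times C\times S$, where $R,C,S$ are $n$-sets of \emph{rows}, \emph{columns} and \emph{symbols}, such that any two coordinates extend to exactly one triple of $L$. A \emph{transversal} is a set of $n$ triples of $L$ that uses every row, column and symbol. If $P\subseteq\sym_n$ is sharply transitive, then the triples $(i,\sigma(i),\sigma)$ with $\sigma\in P$ form a latin square. It has a transversal exactly when the covering radius of $P$ exceeds $n-2$. For such sets, therefore, the odd half of Conjecture~\ref{cj:KS} is Ryser's conjecture:

\begin{conj}\label{cj:Ryser}
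If $n$ is odd, then all latin squares of order $n$ have transversals.
\end{conj}

Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY22} found $n-O(\log n/\log\log n)$ disjoint triples in every latin square, and Montgomery \cite{Mon23} found $n-1$ when $n$ is large. These theorems hold for both parities of $n$, whereas Conjecture~\ref{cj:Ryser} fails for every even $n$. A general result that does detect parity is due to Pula \cite{Pul11}. He showed that in odd order one can assign integers to the triples so that each row, column and symbol has total $1$. However, some of these integers may be negative.

If we keep non-negativity and give up integrality, we obtain a \emph{fractional transversal}. This is a function $\tau:L\to[0,\infty)$ with total $1$ on each row, column and symbol. The constant $1/n$ is always an example. A \emph{weighting} is a function $w:L\to\Z$, and the \emph{weight} of $\tau$ is
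\[
w(\tau)=\sum_{p\in L}w(p)\tau(p).
\]
The weights of the fractional transversals form a closed interval. Call $w$ an \emph{obstruction} if this interval contains no integer. A square with an obstruction clearly has no transversal. In the language of integer programming, an obstruction proves infeasibility by one split disjunction \cite{CKS90}. The basic example is the addition table of $\Z_n$, written on $\{0,\dots,n-1\}$, with
\begin{equation}\label{e:euler}
w(r,c,s)=(r+c-s)/n.
\end{equation}
Here every fractional transversal has weight $(n-1)/2$, so $w$ is an obstruction when $n$ is even.

Obstructions are usually found with the $\Delta$-lemma (see \cite{Eva06,WW06} and the survey \cite{Wan11}). This gives a congruence for a certain sum over a transversal, which is then compared with upper and lower bounds for the sum. Cavenagh and Wanless \cite{CW17} used it to construct superexponentially many squares of even order without transversals. In odd order it has produced squares with large regions that no transversal meets \cite{EW12}. More recently, Ghafari and Wanless \cite{GW26} found squares of odd order in which one transversal meets all the others, and noted that these come close to being counterexamples to Conjecture~\ref{cj:Ryser}. This raises the question of whether some choice of square, labels, modulus and linear bounds would give an actual counterexample.

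In \S\ref{s:odd} we show that the answer is no: \emph{a latin square of odd order has no obstruction}. There is no assumption that the order is large, or that the square resembles a group table. Pula's theorem implies this in the special case where all fractional transversals have the same weight. In \S\ref{s:general} we prove a half-integer version for all orders, and determine exactly when the method can exclude $k$-plexes.

These results fall short of Conjecture~\ref{cj:Ryser} and give no new numerical bound on $f(n,2)$. Our fractional transversal depends on the weighting, whereas Conjecture~\ref{cj:Ryser} is equivalent to the existence of one that has integer weight for all weightings at once.

\section{Integer weights for odd $n$}\label{s:odd}

We will compare an arbitrary weighted square with the addition table of $\Z_n$. We begin with the property of that table that we need. It is a short deduction from Arsovski's proof \cite{Ars11} of Snevily's conjecture, in the form given by Harcos, K\'arolyi and K\'os \cite{HKK}, and we claim no novelty for it. A related count in characteristic $2$ appears in \cite[\S5]{YYY26}.

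\begin{lemma}\label{l:cyclic}
Let $n$ be odd, and let $A,B\subseteq\Z_n$ with $|A|=|B|$. There is a permutation $\phi$ of $\Z_n$ such that $\phi(A)=B$ and the $n$ sums $i+\phi(i)$ are distinct.
\end{lemma}

\begin{proof}
Put $\ell=|A|$. If $\ell\in\{0,n\}$ then the identity will do, so assume that $0<\ell<n$. Take a field $\F$ of characteristic $2$ with an element $\omega$ of order $n$. Since $n=1$ in $\F$, the sum $\sum_{y\in\Z_n}\omega^{xy}$ is $1$ for $x=0$ and is $0$ for all other $x\in\Z_n$. Hence the symmetric matrix $\Omega=(\omega^{xy})$ has inverse $(\omega^{-xy})$.

For sets $X,Y\subseteq\Z_n$ of equal size, let $D(X,Y)$ and $\overline D(X,Y)$ be the corresponding minors of $\Omega$ and $\Omega^{-1}$. Determinants over $\F$ equal permanents, so there are no signs to consider. Writing $X^c=\Z_n\setminus X$, Jacobi's identity for complementary minors says that
\begin{equation}\label{e:jacobi}
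D(X^c,Y^c)=\det(\Omega)\,\overline D(X,Y).
\end{equation}

For an $\ell$-set $T\subseteq\Z_n$, let $N(A,B,T)$ count the pairs of bijections $\phi:A\to B$ and $\psi:A\to T$ such that $a+\phi(a)+\psi(a)=0$ for all $a\in A$. Working in $\F$,
\begin{align}
N(A,B,T)&=\sum_{\phi,\psi}\ \prod_{a\in A}\ \sum_{y\in\Z_n}\omega^{y(a+\phi(a)+\psi(a))}\notag\\
&=\sum_{y:A\to\Z_n}\Big(\prod_{a\in A}\omega^{y(a)a}\Big)
\det\big(\omega^{y(a)b}\big)_{a\in A,\,b\in B}\,
\det\big(\omega^{y(a)t}\big)_{a\in A,\,t\in T}\notag\\
&=\sum_{|Y|=\ell}D(A,Y)D(B,Y)D(T,Y).\label{e:count}
\end{align}
The first sum is over all pairs of bijections. For the last step, the determinants vanish unless $y$ is injective, and we have grouped the injective maps by their image $Y$.

Formula (\ref{e:count}) is valid for any three sets of equal size. It also holds with $\overline D$ in place of $D$, as we may replace $\omega$ by $\omega^{-1}$. So (\ref{e:jacobi}) gives
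\begin{equation}\label{e:complement}
N(A^c,B^c,T^c)=\det(\Omega)^3\,N(A,B,T)\qquad\text{in }\F.
\end{equation}

By \cite[Theorem~1]{HKK}, for any two $\ell$-sets $A,B\subseteq\Z_n$ there is an $\ell$-set $Y$ with $D(A,Y)D(B,Y)\ne0$. The square matrix $\big(D(T,Y)\big)_{T,Y}$ of all $\ell\times\ell$ minors of $\Omega$ is invertible, by the Cauchy--Binet formula. It follows from (\ref{e:count}) that $N(A,B,T)$ is odd for some $T$. By (\ref{e:complement}), so is $N(A^c,B^c,T^c)$. We thus have a bijection $A\to B$ whose set of sums is $-T$, and a bijection $A^c\to B^c$ whose set of sums is $-T^c$. Their union is the required permutation.
\end{proof}

Our main theorem needs less than the full latin property. Let $R,C,S$ be disjoint $n$-sets and let $H\subseteq R\times C\times S$. Transversals, fractional transversals and weightings of $H$ are defined as for latin squares. A \emph{fan} at $x\in R\cup C\cup S$ is a set $F$ of $n$ triples of $H$ that all contain $x$ and between them use every element of the other two parts. We write $w(F)=\sum_{p\in F}w(p)$. In a latin square, the triples containing $x$ form a fan.

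Suppose that $n$ is odd and that $K_0,\dots,K_{n-1}$ are integers. Let $k_0\le\dots\le k_{n-1}$ be their least non-negative residues modulo $n$, arranged in order. The \emph{offsets} of $K_0,\dots,K_{n-1}$ are the $n$ integers
\begin{equation}\label{e:offsets}
k_i-i+\frac{n-1}{2}+\frac1n\Big(\sum_jK_j-\sum_jk_j\Big),\qquad 0\le i<n.
\end{equation}
In other words, they are the numbers $k_i-i$, translated so as to have the same mean as the $K_j$.

\begin{thrm}\label{t:main}
Let $n$ be odd, and suppose that $H\subseteq R\times C\times S$ has a fan $F_x$ at every $x\in R\cup C$. For every weighting $w:H\to\Z$, there is a fractional transversal of $H$ with integer weight.

More precisely, list the $n$ offsets of $(w(F_r))_{r\in R}$ together with the $n$ offsets of $(w(F_c))_{c\in C}$. If $m$ is the $n$th smallest of these $2n$ integers, then some fractional transversal has weight exactly $m$.
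\end{thrm}

The proof uses two claims. A lower bound for the weights of fractional transversals is certified by real numbers attached to the rows, columns and symbols. We sort these numbers modulo $1$, which identifies each of the three parts with $\Z_n$. The offsets then tell us that certain whole rows and columns of the table of $\Z_n$ obey the same certificate. Finally, Lemma~\ref{l:cyclic} finds a transversal within those rows and columns.

Put $h=(n-1)/2$. Let $a$ be a real function on an $n$-set $X$, and write $\Sigma a=\sum_{x\in X}a(x)$. List the numbers $a(x)+t$, for $x\in X$ and $t\in\Z$, with multiplicity, as a non-decreasing sequence $(\hat a_i)_{i\in\Z}$. Each interval $[y,y+1)$ contains exactly $n$ terms, and $\hat a_{i+n}=\hat a_i+1$ for all $i$. The terms in $[0,1)$ have a sum that differs from $\Sigma a$ by an integer. Moving a block of $n$ consecutive terms one place to the right increases its sum by $1$. Hence there is a unique way to index the sequence so that
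\[
\sum_{i=-h}^{h}\hat a_i=\Sigma a.
\]
We always use this indexing. Note that $\hat a$ depends only on the multiset of values of $a$.

\begin{claim}\label{c:sort}
Let $a,b:X\to\R$ and $i\in\Z$.
\begin{enumerate}[\rm(i)]
\item If $I\subseteq\Z$ is a complete set of residues modulo $n$, then $\sum_{j\in I}\hat a_j=\Sigma a+\frac1n\sum_{j\in I}j$.
\item If $b=-a$, then $\hat b_i=-\hat a_{-i}$. If $b=a+g+y$, where $g:X\to\Z$ and $y$ is a real constant, then $\hat b_i=\hat a_{i+\Sigma g}+y$.
\item If $a(x)\le b(x)$ for all $x\in X$, then $\hat a_i\le\hat b_i$.
\item There exist $x\in X$ and $t\in\Z$ such that $a(x)+t\ge\hat a_i$ and $b(x)+t\le\hat b_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) holds for $I=\{-h,\dots,h\}$, and changing one member of $I$ by $\pm n$ changes both sides by $\pm1$. In each case of (ii), the proposed sequence lists the correct numbers in non-decreasing order, and has the correct indexing by (i).

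For $y\in\R$, the terms of $\hat a$ in $[y,y+1)$ are the numbers $a(x)+\lceil y-a(x)\rceil$. If their indices are $j,\dots,j+n-1$, then (i) gives $j+h=\sum_x\lceil y-a(x)\rceil$. Therefore
\begin{equation}\label{e:rank}
\hat a_i\ge y\quad\Longleftrightarrow\quad\sum_{x\in X}\lceil y-a(x)\rceil\le h+i.
\end{equation}
Increasing $a$ cannot increase this sum, which proves (iii).

For (iv), apply (\ref{e:rank}) with $y=\hat a_i$. Apply it also to the function $-b$ at the index $-i$, with $y=-\hat b_i$. Adding the two inequalities gives
\[
\sum_{x\in X}\Big(\lceil\hat a_i-a(x)\rceil+\lceil b(x)-\hat b_i\rceil\Big)\le(h+i)+(h-i)=n-1.
\]
The $n$ summands are integers, so one of them is at most $0$. For the corresponding $x$, take $t=\lceil\hat a_i-a(x)\rceil$.
\end{proof}

Define $u(r)=w(F_r)/n$ for $r\in R$ and $v(c)=w(F_c)/n$ for $c\in C$, and put
\[
\rho_i=n\hat u_i-i,\qquad \kappa_j=n\hat v_j-j.
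\]
Both sequences have period $n$, so we may regard their subscripts as elements of $\Z_n$. If $k_0\le\dots\le k_{n-1}$ are the residues of the $w(F_r)$, then the terms of $\hat u$ in $[0,1)$ are the numbers $k_i/n$. So one period of $\rho$ is a translate of the list of numbers $k_i-i$. Its mean is $\Sigma u$, which is the mean of the $w(F_r)$. Thus the $\rho_i$ are the offsets (\ref{e:offsets}) of the row fans. Likewise, the $\kappa_j$ are the offsets of the column fans.

\begin{claim}\label{c:transfer}
Suppose that $\alpha:R\to\R$, $\beta:C\to\R$ and $\gamma:S\to\R$ satisfy
\begin{equation}\label{e:dual}
\alpha(r)+\beta(c)+\gamma(s)\le w(r,c,s)\qquad\text{for all }(r,c,s)\in H.
\end{equation}
If $i,j,k$ are integers with $i+j+k\le-\min\{\rho_i,\kappa_j\}$, then $\hat\alpha_i+\hat\beta_j+\hat\gamma_k\le0$.
\end{claim}

\begin{proof}
By the symmetry between rows and columns, we may assume that $i+j+k\le-\rho_i$. That is, $k\le-j-n\hat u_i$. Claim~\ref{c:sort}(iv), applied to $\alpha$ and $u$, gives a row $r$ and an integer $t$ with
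\[
\alpha(r)+t\ge\hat\alpha_i\qquad\text{and}\qquad w(F_r)+nt\le n\hat u_i.
\]
Write $F_r=\{(r,c,\pi(c)):c\in C\}$, where $\pi:C\to S$ is a bijection. Define $g:C\to\Z$ by $g(c)=w(r,c,\pi(c))+t$. Then $\Sigma g\le n\hat u_i$, and hence $k\le-j-\Sigma g$. By (\ref{e:dual}),
\[
\hat\alpha_i+\beta(c)\le-\gamma(\pi(c))+g(c)\qquad\text{for all }c\in C.
\]
Sort both sides as functions of $c$, and compare the terms with index $j$. Parts (ii) and (iii) of Claim~\ref{c:sort} give
\[
\hat\alpha_i+\hat\beta_j\le-\hat\gamma_{-j-\Sigma g}\le-\hat\gamma_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assigning $1/n$ to each triple of each row fan gives a fractional transversal. So the fractional transversals form a non-empty polytope, and their weights form a closed interval $[\theta,\theta']$. We show that $\theta\le m\le\theta'$.

By linear programming duality, there are $\alpha,\beta,\gamma$ satisfying (\ref{e:dual}) with $\Sigma\alpha+\Sigma\beta+\Sigma\gamma=\theta$. At least $n$ of the $2n$ offsets are at most $m$. We can therefore choose
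\[
A\subseteq\{i\in\Z_n:\rho_i\le m\}\qquad\text{and}\qquad B\subseteq\{j\in\Z_n:\kappa_j\le m\}
\]
with $|A|+|B|=n$. By Lemma~\ref{l:cyclic}, there is a permutation $\phi$ of $\Z_n$ such that $\phi(A)=B^c$ and the sums $i+\phi(i)$ are distinct. For each $i$, either $i\in A$ or $\phi(i)\in B$. Hence $\min\{\rho_i,\kappa_{\phi(i)}\}\le m$.

Represent $\Z_n$ by $\{0,\dots,n-1\}$, and define integers $\psi(i)=-m-i-\phi(i)$. These form a complete set of residues modulo $n$. Claim~\ref{c:transfer} applies to each triple $(i,\phi(i),\psi(i))$. Summing, and using Claim~\ref{c:sort}(i), we obtain
\[
0\ge\sum_{i=0}^{n-1}\big(\hat\alpha_i+\hat\beta_{\phi(i)}+\hat\gamma_{\psi(i)}\big)
=\theta+\frac1n\sum_{i=0}^{n-1}\big(i+\phi(i)+\psi(i)\big)=\theta-m.
\]

This argument used only that $m$ is an integer and that at least $n$ offsets are at most $m$. By Claim~\ref{c:sort}(ii), replacing $w$ by $-w$ replaces $\rho_i$ by $-\rho_{-i}$ and $\kappa_j$ by $-\kappa_{-j}$. At least $n$ of these new offsets are at most $-m$. So the same argument gives $-\theta'\le-m$.
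\end{proof}

We now translate this into the usual language of the $\Delta$-lemma. We allow any modulus and any labels, which need not be distinct.

\begin{corollary}\label{cy:delta}
Let $L$ be a latin square of odd order and let $q$ be a positive integer. Suppose that $\lambda:R\cup C\cup S\to\Z$ and $\Delta:L\to\Z$ satisfy
\[
\Delta(r,c,s)\equiv\lambda(r)+\lambda(c)+\lambda(s)\pmod q\qquad\text{for all }(r,c,s)\in L.
\]
Then there is a fractional transversal $\tau$ for which $\Delta(\tau)$ is an integer congruent to $\Sigma\lambda$ modulo $q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to $w(r,c,s)=\big(\Delta(r,c,s)-\lambda(r)-\lambda(c)-\lambda(s)\big)/q$. Every fractional transversal satisfies $\Delta(\tau)=\Sigma\lambda+q\,w(\tau)$.
\end{proof}

The $\Delta$-lemma is the observation that the sum of $\Delta$ over a transversal must be congruent to $\Sigma\lambda$. By Corollary~\ref{cy:delta}, in odd order this congruence can never contradict upper and lower bounds that are valid for fractional transversals. Such bounds include the sums of the row maxima and row minima of $\Delta$, and all bounds obtained by sharing $\Delta$ among rows, columns and symbols as in (\ref{e:dual}). The corollary does not cover arguments that use several weightings at once, or that exploit gaps in the set of attainable sums.

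A three-dimensional array is \emph{tristochastic} if its entries are non-negative and each axis-parallel line sums to $1$. Taranenko \cite{Tar16} conjectured that in odd order such an array has a transversal of positive entries, which would strengthen Conjecture~\ref{cj:Ryser}. Obstructions cannot refute this either.

\begin{corollary}\label{cy:tri}
Let $H$ be the support of a tristochastic array of odd order. For every weighting of $H$, there is a fractional transversal of $H$ with integer weight.
\end{corollary}

\begin{proof}
Fixing a row or a column leaves a doubly stochastic matrix. By Birkhoff's theorem, its support contains that of a permutation matrix, and this is a fan.
\end{proof}

Two examples show how little room there is in Theorem~\ref{t:main}. In both, $R$, $C$ and $S$ are copies of $\{0,\dots,n-1\}$.

Firstly, an admissible value need not lie in the interior of the range. Let $n$ be an odd multiple of $3$. In the addition table of $\Z_n$, add $3$ to the symbol in each cell whose row and column are both divisible by $3$. The result is a latin square. Let $\Delta$ be $3$ on these cells and $0$ elsewhere, so that $\Delta(r,c,s)\equiv s-r-c\pmod n$. The admissible sums are the multiples of $n$. Every fractional transversal has $0\le\Delta(\tau)\le n$, so only the two extremes are admissible. The constant fractional transversal gives $n/3$.

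Secondly, we cannot dispense with the fans at two of the columns. Let $n\ge3$ be odd, and say that $(r,c,s)$ has \emph{type} $t$ if $r+c+s\equiv t\pmod n$. Let $H$ consist of the triples of type $0$ with $r\ne0$, and the triples of type $1$ with $r=0$ or $c\ge2$. There is a fan at every row and at every column $c\ge2$. Put $w(r,c,s)=\lfloor(r+c+s)/n\rfloor$. If a fractional transversal has total $z$ on triples of type $1$, then its weight is $3(n-1)/2-z/n$. Row $0$ forces $z\ge1$. Also $z\le n-1$, since one row and $n-2$ columns cover the triples of type $1$. So the weight is never an integer.

\section{Half-integer weights for general $n$}\label{s:general}

The weighting (\ref{e:euler}) shows that Theorem~\ref{t:main} fails for every even order. We finish by showing that a factor of $2$ is all that is lost. The proof averages, over an optimal fractional transversal, the combination of a row, a column and a symbol that Pula used in \cite{Pul11}.

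\begin{thrm}\label{t:half}
Let $w$ be a weighting of a latin square $L$ of any order $n$, and let $\mu=\frac1n\sum_{p\in L}w(p)$. If $2m\in\Z$ and $|m-\mu|\le1/3$, then some fractional transversal of $L$ has weight $m$.
\end{thrm}

\begin{proof}
Let $\tau$ be a fractional transversal of minimum weight $\theta$, and suppose that $\theta>m$. Choose $\alpha,\beta,\gamma$ satisfying (\ref{e:dual}) on $L$, with $\Sigma\alpha+\Sigma\beta+\Sigma\gamma=\theta$. Equality holds in (\ref{e:dual}) on the support of $\tau$.

Let $F_x$ be the set of triples of $L$ containing $x$. For $p=(r,c,s)\in L$, consider the integer
\[
M(p)=w(F_r)+w(F_c)+w(F_s)-n\,w(p).
\]
Summing (\ref{e:dual}) over $F_r$ gives $w(F_r)\ge n\alpha(r)+\Sigma\beta+\Sigma\gamma$, and there are similar bounds for $F_c$ and $F_s$. If $\tau(p)>0$, it follows that $M(p)\ge2\theta>2m$, and hence $M(p)\ge2m+1$. Since the values of $\tau$ sum to $n$,
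\[
2m+1\le\frac1n\sum_{p\in L}\tau(p)M(p)=3\mu-\theta<3\mu-m.
\]
This contradicts $\mu\le m+1/3$, so $\theta\le m$. The same argument for $-w$ shows that the maximum weight is at least $m$.
\end{proof}

A \emph{$k$-plex} is a set of triples of a latin square that uses each row, column and symbol exactly $k$ times. Dividing its indicator function by $k$ gives a fractional transversal with weight in $\frac1k\Z$. Say that a weighting \emph{excludes $k$-plexes} if no fractional transversal has weight in $\frac1k\Z$.

\begin{corollary}\label{cy:plex}
Let $1\le k\le n$. Some latin square of order $n$ has a weighting that excludes $k$-plexes if and only if $n$ is even and $k$ is odd.
\end{corollary}

\begin{proof}
If $n$ is even and $k$ is odd, use (\ref{e:euler}). If $n$ is odd, then Theorem~\ref{t:main} gives a fractional transversal of integer weight. If $k$ is even, apply Theorem~\ref{t:half} to a multiple of $1/2$ that is within $1/4$ of $\mu$.
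\end{proof}

In particular, the method cannot refute Rodney's conjecture that every latin square of order at least $2$ has a $2$-plex (see \cite{Wan11}).

The proof of Theorem~\ref{t:main} makes no use of fans at symbols, or of any relation between the row fans and the column fans. We do not know whether every $H$ that satisfies its hypotheses has a transversal. A positive answer would imply both Conjecture~\ref{cj:Ryser} and the three-dimensional case of Taranenko's conjecture.

\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{Ars11} B.~Arsovski, A proof of Snevily's conjecture, \emph{Israel J. Math.} 182 (2011), 505--508.

\bibitem{CW05} P.~J.~Cameron and I.~M.~Wanless, Covering radius for sets of permutations, \emph{Discrete Math.} 293 (2005), 91--109.

\bibitem{CW17} N.~J.~Cavenagh and I.~M.~Wanless, Latin squares with no transversals, \emph{Electron. J. Combin.} 24(2) (2017), \#P2.45.

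\bibitem{CKS90} W.~Cook, R.~Kannan and A.~Schrijver, Chv\'atal closures for mixed integer programming problems, \emph{Math. Program.} 47 (1990), 155--174.

\bibitem{EW12} J.~Egan and I.~M.~Wanless, Latin squares with restricted transversals, \emph{J. Combin. Des.} 20 (2012), 124--141.

\bibitem{Eva06} A.~B.~Evans, Latin squares without orthogonal mates, \emph{Des. Codes Cryptogr.} 40 (2006), 121--130.

\bibitem{GW26} A.~Ghafari and I.~M.~Wanless, Latin squares whose transversals intersect in unusual ways, arXiv:2607.17547.

\bibitem{HKK} G.~Harcos, Gy.~K\'arolyi and G.~K\'os, Remarks to Arsovski's proof of Snevily's conjecture, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 54 (2011), 57--61; arXiv:1004.0253.

\bibitem{HW20} K.~Hendrey and I.~M.~Wanless, Covering radius in the Hamming permutation space, \emph{European J. Combin.} 84 (2020), 103025.

\bibitem{KPSY22} P.~Keevash, A.~Pokrovskiy, B.~Sudakov and L.~Yepremyan, New bounds for Ryser's conjecture and related problems, \emph{Trans. Amer. Math. Soc. Ser. B} 9 (2022), 288--321.

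\bibitem{Mon23} R.~Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.

\bibitem{Pul11} K.~Pula, A generalization of plexes of Latin squares, \emph{Discrete Math.} 311 (2011), 577--581.

\bibitem{Tar16} A.~A.~Taranenko, Permanents of multidimensional matrices: properties and applications, \emph{J. Appl. Ind. Math.} 10 (2016), 567--604.

\bibitem{Wan11} I.~M.~Wanless, Transversals in Latin squares: a survey, in \emph{Surveys in Combinatorics 2011}, Cambridge University Press, 2011, 403--437.

\bibitem{WW06} I.~M.~Wanless and B.~S.~Webb, The existence of latin squares without orthogonal mates, \emph{Des. Codes Cryptogr.} 40 (2006), 131--135.

\bibitem{YYY26} C.~H.~Yip, S.~Yoo and S.~Yu, Paley-type matrices and $1$-factorizations of complete graphs, arXiv:2601.12250.

\end{thebibliography}

\end{document}
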